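\documentclass[smallextended]{svjour3}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ro}{\mathcal{R}}
\newcommand{\qo}{\mathcal{Q}}

\begin{document}

\title{A quaternionic proof that Roli's cube is chiral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bracho, Hubard and Pellicer that
Euclidean 4-space contains a finite chiral 4-polytope. Their polytope is
obtained here by colouring the edges of the hypercube with quaternions, and
its chirality follows from the fact that the colours anticommute.
\end{abstract}

\section{Introduction}

An abstract polytope is \emph{chiral} if its automorphism group has two orbits
on flags and adjacent flags always lie in different orbits. A realisation is
\emph{geometrically chiral} if the same holds for its group of symmetries, that
is, of isometries permuting its faces. A finite $n$-polytope is of \emph{full
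rank} when it is faithfully realised in $\mathbb{R}^n$. (We refer to
\cite{arp} for the general theory.)

In 2004 McMullen stated that chiral realisations of full rank do not exist
\cite[Theorem 11.2]{peter}. Ten years later Bracho, Hubard and Pellicer
\cite{bhp} found one, of type $\{8,3,3\}$ and now called \emph{Roli's cube}.
They recoloured the graph of the hemi-hypercube in $\mathbb{P}^3$, read the
symmetries and their stabilisers from drawings, and lifted the result to
$\mathbb{R}^4$. Monson \cite{monson} gave a second proof. He assembled the
faces from Petrie polygons of the hypercube, found three matrices generating
the group, and applied the criterion of Schulte and Weiss \cite{sw}. An
infinite example of rank 4 was given by Pellicer \cite{pellicer}.

Here we prove both the Euclidean and the projective theorem of \cite{bhp}
without drawings, generators or computations of stabilisers. The colour of an
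edge $\{x,y\}$ is read from the quaternion $\bar{x}y$. This shows at once that
all rotations of the hypercube are symmetries. It also shows that the colours
anticommute, which gives every flag a sign that is kept by automorphisms and
changed by adjacency. A count of flags finishes the proof.

The example, and the idea of treating it as a colourful polytope, belong to
\cite{bhp}. Our sign is a version for flags of Monson's identities
$(\sigma_1\sigma_3)^4=-1$ and $(\sigma_1^{-1}\sigma_3)^4=1$; detecting
chirality by left and right Petrie polygons in this way goes back to Coxeter
\cite{twisted}. The use of quaternions for the hypercube and for rotations is
classical \cite{cs}, and our colour classes are classes of Clifford parallel
edges. What we add is the quaternionic formula for the colouring and the
argument drawn from it.

\section{Roli's cube in $\mathbb{R}^4$}

We use the following general construction from
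\cite[Sections 3 and 4]{colour}. Take a finite, connected, $n$-regular simple
graph whose edges are coloured with $n$ colours, all of them present at each
vertex. Call a \emph{$j$-face} any connected component of a spanning subgraph
formed by the edges of $j$ chosen colours. Ordered by inclusion, and together
with the empty face, these form an abstract $n$-polytope, the \emph{colourful
polytope} of the graph. Its vertex-figures are simplices, and its automorphisms
are the automorphisms of the graph that permute the colour classes. A flag
$(x;c_1,\dots,c_n)$ consists of a vertex and an ordering of the colours. The
$0$-adjacent flag is obtained by moving $x$ along its edge of colour $c_1$, and
for $j\geq 1$ the $j$-adjacent flag is obtained by interchanging $c_j$ and
$c_{j+1}$.

Identify $\mathbb{R}^4$ with the quaternions, and let $G$ be the graph of the
hypercube with vertices $\frac12(\pm1\pm i\pm j\pm k)$. Two vertices are
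adjacent when they are at distance 1. Let $A$ be the set of vertices with an
odd number of minus signs, and let $B=\bar{A}$ be the set of the others. Our
colours are the four orthonormal quaternions
\[
\begin{aligned}
h&=\tfrac12(1-i-j-k), &\qquad ih=hj&=\tfrac12(1+i+j-k),\\
jh=hk&=\tfrac12(1-i+j+k), & kh=hi&=\tfrac12(1+i-j+k).
\end{aligned}
\]
These and their negatives make up $A$, so $A=Q_8h=hQ_8$, where
$Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Since $h^2=-\bar{h}$, we get
$AA=Q_8\bar{h}=B$. Thus right multiplication by a colour $a$ is a bijection
from $A$ to $B$, and
\[
x^a=\begin{cases} xa & \text{if } x\in A,\\ x\bar{a} & \text{if } x\in B
\end{cases}
\]
defines an involution of the vertex set that commutes with $x\mapsto -x$. As
$|x^a-x|=|a-1|=1$, the four vertices $x^a$ are the four neighbours of $x$. Give
the edge $\{x,x^a\}$ the colour $a$, and let $\ro$ be the resulting colourful
4-polytope. Its faces are distinct subgraphs of $G$, drawn with straight edges,
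and its vertices span $\mathbb{R}^4$. So $\ro$ is faithfully realised and of
full rank.

Write $x^{ab}$ for $(x^a)^b$, and so on. For every vertex $x$ and every
ordering $a,b,c,d$ of the colours,
\begin{equation}\label{rules}
x^{ab}=-x^{ba}\qquad\text{and}\qquad x^{abcd}=\pm x .
\end{equation}
The first rule holds because
$a\bar{b}+b\bar{a}=\bar{a}b+\bar{b}a=2\langle a,b\rangle=0$. For the second,
the factors $h$ cancel in $a\bar{b}c\bar{d}$ if we write the colours as
$h,ih,jh,kh$, and they cancel in $\bar{a}b\bar{c}d$ if we write them as
$h,hi,hj,hk$. In both cases what remains is $\pm ijk=\pm1$.

Let $\Gamma$ be the group of orientation preserving symmetries of the
hypercube, which has order $2^4\cdot 4!/2=192$.

\begin{theorem}\label{main}
The polytope $\ro$ is a 4-polytope of full rank that is both combinatorially
and geometrically chiral. Its automorphism group and its symmetry group are
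both $\Gamma$.
\end{theorem}

\begin{proof}
An edge $\{x,y\}$ has colour $a$ exactly when
$\{\bar{x}y,\bar{y}x\}=\{a,\bar{a}\}$. Every element of $SO(4)$ has the form
$x\mapsto pxq$ for unit quaternions $p$ and $q$ (see \cite[Chapter 4]{cs}), and
this map replaces $\bar{x}y$ by $\bar{q}(\bar{x}y)q$. Hence each element of
$\Gamma$ takes edges of equal colour to edges of equal colour, and is a
symmetry of $\ro$.

By (\ref{rules}), each flag $(x;a,b,c,d)$ has a \emph{sign}
$\varepsilon=\pm1$, defined by
\[
x^{abcd}=\varepsilon x .
\]
The sign is positive precisely when the walk that starts at $x$ and follows the
colours $a,b,c,d$ is closed. Automorphisms permute the colour classes, so they
preserve the sign.

Adjacent flags have opposite signs. For $1$-, $2$- and $3$-adjacency this is
the first rule in (\ref{rules}). For the $0$-adjacent flag $(x^a;a,b,c,d)$,
three applications of that rule give
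\[
(x^a)^{abcd}=-(x^a)^{bcda}=-(x^{abcd})^a=-\varepsilon x^a .
\]

Consequently the $16\cdot 4!=384$ flags split into $192$ of each sign. The
automorphism group of a polytope acts freely on its flags. Ours preserves the
sign and contains the group $\Gamma$ of order $192$. It therefore equals
$\Gamma$, and its two orbits are the positive and the negative flags. \qed
\end{proof}

The faces of $\ro$ can also be read from (\ref{rules}). Since $x^{abab}=-x$,
every cycle with two colours has length 8. So $\ro$ has type $\{8,3,3\}$, with
16 vertices, 32 edges and 12 octagons. Since moreover $x^d=\pm x^{abc}$, any
three colours suffice to connect $G$. So there are 4 facets, each with 16
vertices, 24 edges and 6 octagons.

The first four edge vectors $e_1,\dots,e_4$ of the octagon
$x,x^a,x^{ab},\dots$ lead from $x$ to $-x$, so they have four different
directions, and the next four are their negatives. The octagon is thus a Petrie
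polygon of the hypercube. The flags $(x;a,b,c,d)$ and $(x^a;b,a,c,d)$ have the
same sign, and the symmetry taking the first to the second acts by
$e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto -e_1$. Its characteristic
polynomial is $t^4+1$. Hence the 2-faces are helices, traced by rotations
through $\pi/4$ and $3\pi/4$ in two orthogonal planes.

\section{The quotient in $\mathbb{P}^3$}

Identifying antipodal points turns $G$ into the graph $K_{4,4}$ of the
hemi-hypercube $\{4,3,3\}/2$ in $\mathbb{P}^3$. Antipodal edges have the same
colour, so this graph inherits our colouring. Let $\qo$ be its colourful
polytope. As in $\ro$, each facet contains all the vertices and omits one
colour.

\begin{theorem}\label{proj}
As an abstract polytope, $\qo$ is the hemi-hypercube $\{4,3,3\}/2$. In
$\mathbb{P}^3$, both $\qo$ and its facets are geometrically chiral, and the
symmetry group of $\qo$ is $\Gamma/\{\pm1\}$, of order $96$.
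\end{theorem}

\begin{proof}
By (\ref{rules}), on the eight vertices of $\qo$ the four involutions commute
and their product is the identity. They define a transitive, and therefore
regular, action of the group $\mathbb{Z}_2^4/\langle(1,1,1,1)\rangle$ of order
8. So the coloured graph is the Cayley graph of this group with its four
standard generators. This is the graph of the hemi-hypercube coloured by
directions, whose colourful polytope is the hemi-hypercube itself.

Let $g$ be an isometry of $\mathbb{P}^3$ that preserves $\qo$ or one of its
facets. It preserves the eight vertices, so it lifts to an orthogonal map
$\tilde{g}$ that preserves the vertices of $G$, and hence $G$. Furthermore, $g$
permutes the colour classes. (If $g$ is only assumed to preserve a facet, it
permutes the three classes of that colourful polyhedron, and so it fixes the
fourth.) Thus $\tilde{g}$ is a symmetry of $\ro$, and $\tilde{g}\in\Gamma$ by
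Theorem~\ref{main}. The symmetry group of $\qo$ is therefore $\Gamma/\{\pm1\}$,
and that of a facet is its stabiliser in this group.

Antipodal flags of $\ro$ have the same sign, so the flags of $\qo$ inherit
signs. Adjacent flags again have opposite signs, and the orbits of
$\Gamma/\{\pm1\}$ are the two sign classes. It follows that the stabiliser of a
facet has as orbits the two sign classes of flags containing that facet. \qed
\end{proof}

The same argument shows that the facets of $\ro$ are geometrically chiral.

It remains to identify $\qo$ and $\ro$ with the polytopes of \cite{bhp}. The
colourings used there give four different colours to each square of the
hemi-hypercube, and so, after lifting, to each square of the hypercube.
(Colourings of cubes with this property appear earlier in \cite{rainbow}.) Ours
has the property too: the walk of a positive flag is a square with four
colours, and $\Gamma$ is transitive on the squares. The mirror image of our
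colouring is a second one, with different colour classes by
Theorem~\ref{main}.

Up to the names of the colours there are no others. Indeed, take any such
colouring and an edge $xy$ of colour $a$. Translation from $x$ to $y$ matches
the other three edges at $x$ with those at $y$, and induces a permutation
$\pi_{xy}$ of the three colours other than $a$. It has no fixed point, so it is
one of two 3-cycles, and $\pi_{yx}=\pi_{xy}^{-1}$. If $xz$ is another edge, of
colour $b$, the square through $y,x,z$ has the four colours
$a,b,\pi_{xy}(b),\pi_{xz}(a)$. Hence $\pi_{xy}$ determines $\pi_{xz}(a)$, and
with it $\pi_{xz}$. The colours at $x$ and one 3-cycle at $x$ thus determine
the same data at every neighbour of $x$, and so throughout $G$. This leaves at
most two colourings. Therefore $\ro$ and its mirror image are the two
enantiomorphic forms of Roli's cube, and their quotients are the two projective
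polytopes of \cite{bhp}.

\end{document}
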